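\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[The phase shift of KP-II line solitons]
{The phase shift of KP-II line solitons via a binary Darboux transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KP-II, line soliton, phase shift, Darboux transformation}
\subjclass[2020]{Primary 35B35, 37K40; Secondary 35Q35, 37K35}
\begin{abstract}
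Mizumachi proved that a small, polynomially localized perturbation of a KP-II
line soliton produces a local phase shift which is bounded for all time, and
which converges to a constant inside an expanding interval and to zero outside
it. We give a short proof of this theorem that uses no modulation equations.
A binary Darboux transformation removes the soliton, and on suitable planes in
space-time the Lax pair of the remaining small solution reduces to a linear
dissipative equation in one space dimension. The proof also identifies the
limiting constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the KP-II equation
\begin{equation}\label{eq:KPII}
\pd_x\bigl(\pd_tu+\pd_x^3u+3\pd_x(u^2)\bigr)+3\pd_y^2u=0\,,
\qquad t>0\,,\ (x,y)\in\R^2\,,
\end{equation}
introduced in \cite{KP} to test KdV solitary waves against transverse
perturbations. Its line solitons are the solutions $\varphi_c(x-2ct)$, where
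$$\varphi_c(x)=c\sech^2\bigl(\sqrt{c/2}\,x\bigr)\,,\qquad c>0\,.$$
Building on \cite{Bourgain}, Molinet, Saut and Tzvetkov \cite{MST} solved
\eqref{eq:KPII} globally for data $u(0)=\varphi_{c_0}+v_0$ with
$v_0\in L^2(\R^2)$. Throughout, $u$ denotes their solution.

Mizumachi \cite{Miz15,Miz18} showed that a line soliton is stable if its
amplitude and position are allowed to depend on $y$. We quote the part of his
result that we need.

\begin{theorem}\emph{(\cite[Theorem~1.2]{Miz18})}\label{thm:stability}
Let $c_0>0$. If $\|\la x\ra^2v_0\|_{H^1(\R^2)}$ is small enough, there are
functions $c(t,y)$ and $x(t,y)$ such that, for all $t\ge0$ and $R>0$,
\begin{gather}
\label{OS}
\|u-\varphi_{c(t,y)}(x-x(t,y))\|_{L^2(\R^2)}+\|c(t,\cdot)-c_0\|_{H^1}
+\|\pd_yx(t,\cdot)\|_{H^1}\le C\|\la x\ra^2v_0\|_{H^1}\,,\\
\label{flat}
\lim_{t\to\infty}\bigl(\|\pd_yc(t,\cdot)\|_{L^2}
+\|\pd_y^2x(t,\cdot)\|_{L^2}\bigr)=0\,,\\
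\label{AS}
\lim_{t\to\infty}
\|u(t,x+x(t,y),y)-\varphi_{c(t,y)}(x)\|_{L^2((x>-R)\times\R)}=0\,.
\end{gather}
\end{theorem}

These estimates control derivatives of $x(t,y)$, but not the phase shift
$x(t,y)-2c_0t$ itself. That is the subject of \cite{Miz19}, whose main theorem
we reprove here.

\begin{theorem}\emph{(\cite[Theorem~1.5]{Miz19})}\label{thm:phase}
Let $c_0>0$ and let $x(t,y)$ be as in Theorem~\ref{thm:stability}. There are
$\eps_0,C>0$ with the following property. If
$\eps:=\|\la x\ra(\la x\ra+\la y\ra)v_0\|_{H^1(\R^2)}<\eps_0$, then
\begin{equation}\label{eq:bound}
\sup_{t\ge0,\ y\in\R}|x(t,y)-2c_0t|\le C\eps\,,
\end{equation}
and there is an $h\in\R$ such that, for every $\delta>0$,
\begin{equation}\label{eq:limit}
\begin{aligned}
&\lim_{t\to\infty}\ \sup_{|y|\le(\sqrt{8c_0}-\delta)t}|x(t,y)-2c_0t-h|=0\,,\\
&\lim_{t\to\infty}\ \sup_{|y|\ge(\sqrt{8c_0}+\delta)t}|x(t,y)-2c_0t|=0\,.
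\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
The symmetry $u\mapsto\lambda^2u(\lambda^3t,\lambda x,\lambda^2y)$ reduces the
theorem to $c_0=2$, and we assume this from now on. Our proof then gives
$$h=\frac12\log T\,,\qquad
T=1+\frac12\int_{\R^2}\sech^2x\;v_0\,m_0\,dxdy\,,$$
where $m_0$ is the solution of the linear equation
$m_y=m_{xx}-2\tanh x\,m_x+v_0m$ which tends to $1$ as $y\to-\infty$.
In particular, $h=\frac14\int_{\R^2}\sech^2x\;v_0\,dxdy+O(\eps^2)$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:stability} serves only to say what $x(t,y)$ is. We locate the
soliton without it (Proposition~\ref{prop:key}) and use
\eqref{OS}--\eqref{AS} in the last step, to compare the two positions.
Apart from this, we rely only on the well-posedness result of \cite{MST} and on
textbook facts about linear parabolic equations.
\end{remark}

The proof in \cite{Miz19} derives modulation equations for $c$ and $x$. It
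closes a bootstrap argument by means of the linear stability theory of
\cite{Miz15} and the scattering theory of \cite{HHK}, finds the Burgers
asymptotics of the parameters, and then estimates the terms of the modulation
equations one by one. We use none of these steps. The price is that our
argument depends on the integrability of \eqref{eq:KPII}.

The idea is as follows. A binary Darboux transformation writes $u$ in the form
$$u=U+2\pd_x^2\log\Bigl(1+\frac2T\int_x^\infty e^{-2(x'-4t)}BB^*\,dx'\Bigr)\,,$$
where $U$ is a small solution of \eqref{eq:KPII} and $B$, $B^*$ solve linear
equations with potential $U$. Hence the soliton is close to
$x=4t+\frac12\log(BB^*/T)$. On each plane $y+6t=\mathrm{const}$, the equations
for $B$ combine into
$$B_t+4B_{xxx}-6B_{xx}=\text{terms containing $U$}\,,$$
with no transport term on the left. So the value of $B$ near the soliton at time
$t$ depends essentially only on what happens near the fixed position $x=4t$
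during $[0,t]$. There $U$ is negligible by a virial estimate. Thus $B$, and
likewise $B^*$, is read off from the initial data by a heat kernel.

Merle and Vega \cite{MV} removed a KdV soliton by the Miura transformation in
order to prove its stability, and Mizumachi and Tzvetkov \cite{MT} did the same
for KP-II on $\R\times\mathbb{T}$. The closest work on $\R^2$ is that of Pompili
\cite{Pompili}. He constructs the B\"acklund transformation that adds a line
soliton, shows that its range has codimension one in a weighted space, and
deduces stability on that range. The difficulty of treating phase shifts by
Miura transformations is noted in \cite{Miz26}. The binary transformation is
classical \cite{MS}. It changes $u$ by an exponentially small amount ahead of the
soliton, so $U(0)$ inherits the decay of $v_0$ as $x\to+\infty$, and no
codimension condition arises. The wave functions we use are special cases of
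those of inverse scattering theory \cite{VA,Wu}; see also \cite{Pompili}. The
virial estimate is due to de~Bouard and Martel \cite{dBM}, and we apply it as in
\cite[Section~7]{Miz19}. To our knowledge, the use of the binary transformation
for this problem and the reduction to the planes $y\pm6t=\mathrm{const}$ are new.

We close with some notation. We write $\la x\ra=\sqrt{1+x^2}$,
$x_+=\max\{x,0\}$, $\varphi=\varphi_2$ and $z=x-4t$. The heat kernel is
$H_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, with $H_0$ the Dirac mass. The function
$\sigma(x)=(1+\tanh x)/2$ satisfies
$$\sigma'=2\sigma(1-\sigma)=\tfrac12\sech^2x\,,\qquad
\sech x=2e^{-x}\sigma=2e^x(1-\sigma)\,,\qquad \varphi=-2(\log\sigma)''\,.$$
The space $C_0(\R)$ consists of the continuous functions vanishing at infinity,
and $a\lesssim b$ means $a\le Cb$. Finally,
$$\eps_*=\|v_0\|_*:=\|v_0\|_{L^1_yL^\infty_x}+\|\la x_+\ra^2v_0\|_{L^2(\R^2)}\,.$$
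The Sobolev inequality in $x$ and the Schwarz inequality in $y$ give
$\eps_*\lesssim\eps$.

\section{Preliminaries}
\subsection{Regular solutions}\label{subsec:regular}
We use \cite[Theorem~1.2]{MST} in the following form. For an integer $k\ge0$ and
$v_0\in H^k(\R^2)$, the function $v=u-\varphi(z)$ belongs to
$C([0,\infty);H^k)$ and satisfies
$$v(t)=e^{tS}v_0-3\int_0^te^{(t-s)S}\pd_x\bigl(v^2+2\varphi(x-4s)v\bigr)\,ds\,,
\qquad S=-\pd_x^3-3\pd_x^{-1}\pd_y^2\,.$$
The solution is constructed by contraction in \cite[Section~4]{MST}, and $v(t)$
depends continuously on $v_0$ in $L^2$.

We call $u$ \emph{regular} if $v_0\in\pd_xC_c^\infty(\R^2)$. In that case the
formula above shows that $w:=\pd_x^{-1}\pd_yv$ and $v_t$ belong to
$C([0,\infty);H^k)$ for all $k$, and
\begin{equation}\label{eq:system}
u_t+u_{xxx}+6uu_x+3w_y=0\,,\qquad w_x=u_y\,.
\end{equation}
For $\theta(y)=\min\{\la y\ra,j\}$ we have
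$$\frac{d}{dt}\|\theta v\|_{L^2}^2
=\int_{\R^2}\bigl(12\theta\theta'vw-6\theta^2\varphi'(z)v^2\bigr)\,dxdy\,.$$
By Gronwall's inequality and the limit $j\to\infty$, the norm
$\|\la y\ra v(t)\|_{L^2}$ is locally bounded in $t$. Since
$\|v\|_{L^\infty_x}\lesssim\|v\|_{L^2_x}^{3/4}\|v_{xx}\|_{L^2_x}^{1/4}$, it
follows that
\begin{equation}\label{eq:tail}
\int_{|y|\ge j}\bigl(\|v\|_{L^\infty_x}+\|v\|_{L^2_x}\bigr)\,dy
=O(\la j\ra^{-1/4})\quad\text{for $j\ge0$, locally uniformly in $t$.}
\end{equation}

Every $v_0$ with $\eps<\infty$ is a limit in $\|\cdot\|_*$ of elements of
$\pd_xC_c^\infty$. Indeed, first approximate $v_0$ by $g\in C_c^\infty$. Then
subtract $\lambda^{-1}\chi(x/\lambda)\int_\R g(x',y)\,dx'$, where
$\chi\in C_c^\infty(-2,-1)$ has integral $1$. The norm of this correction is
$O(\lambda^{-1/2})$ as $\lambda\to\infty$.

\subsection{The Lax pair and the binary Darboux transformation}
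In this subsection all functions are smooth in $(x,y)$. They and their
$(x,y)$-derivatives are $C^1$ in $t$, except that $w$ need only be continuous in
$t$. Given $(u,w)$ with $w_x=u_y$, let
\begin{align*}
L&=\pd_y-\pd_x^2-u\,, & A&=\pd_t+4\pd_x^3+6u\pd_x+3(u_x+w)\,,\\
L^*&=\pd_y+\pd_x^2+u\,, & A^*&=\pd_t+4\pd_x^3+6u\pd_x+3(u_x-w)\,.
\end{align*}
We call $\psi$ a \emph{wave function} if $L\psi=A\psi=0$, and $\psi^*$ a
\emph{dual wave function} if $L^*\psi^*=A^*\psi^*=0$. The reflection
$(y,w)\mapsto(-y,-w)$ exchanges the two notions. The Lax identity \cite{ZS} is
\begin{equation}\label{eq:Lax}
[L,A]=u_t+u_{xxx}+6uu_x+3w_y\,.
\end{equation}
A wave function and a dual wave function satisfy $(\psi\psi^*)_y=\pd_xJ$ and
$(\psi\psi^*)_t=\pd_xK$, where
\begin{equation}\label{eq:flux}
J=\psi_x\psi^*-\psi\psi^*_x\,,\qquad
K=-4(\psi_{xx}\psi^*-\psi_x\psi^*_x+\psi\psi^*_{xx})-6u\psi\psi^*\,.
\end{equation}
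The next lemma is classical (see \cite{MS}). We include the computation.

\begin{lemma}\label{lem:Darboux}
Let $\psi>0$ be a wave function and $\psi^*>0$ a dual wave function of $(u,w)$.
Suppose that $F>0$ and that $(F_x,F_y,F_t)$ is a positive constant multiple of
$(\psi\psi^*,J,K)$. Then
$$(U,W)=\bigl(u+2(\log F)_{xx},\ w+2(\log F)_{xy}\bigr)$$
solves \eqref{eq:system}, with wave function $\psi/F$ and dual wave function
$\psi^*/F$.
\end{lemma}
\begin{proof}
Let $a=\psi_x/\psi$ and $a^*=\psi^*_x/\psi^*$, and let $L_1^*$, $A_1^*$ be the
dual operators of $(u_1,w_1)=(u+2a_x,w+2a_y)$. We have
$$(\log\psi)_y=a_x+a^2+u\,,\qquad
(\log\psi)_t=-4(a_{xx}+3aa_x+a^3)-6ua-3(u_x+w)\,.$$
Substituting these, we find $L_1^*(1/\psi)=0$ and
$\psi A_1^*(1/\psi)=6(a_{xx}+2aa_x+u_x-a_y)=0$.
So $1/\psi$ is a dual wave function of $(u_1,w_1)$. Consequently
\begin{align*}
\psi L_1^*(F/\psi)&=F_y+F_{xx}-2aF_x\,,\\
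\psi A_1^*(F/\psi)&=F_t+4F_{xxx}-12aF_{xx}+(12a^2+6u)F_x\,.
\end{align*}
Both expressions vanish, because
$$F_y=(a-a^*)F_x\,,\qquad F_{xx}=(a+a^*)F_x\,,\qquad
F_t+4F_{xxx}=(12aa^*-6u)F_x\,.$$
Now apply the reflected version of the first step to the dual wave function
$F/\psi$. It shows that $\psi/F$ is a wave function of
$(u_1+2(\log(F/\psi))_{xx},\,w_1+2(\log(F/\psi))_{xy})=(U,W)$.
The statement on $\psi^*/F$ follows by reflection. Since $W_x=U_y$ and
$\psi/F>0$, the identity \eqref{eq:Lax} gives \eqref{eq:system} for $(U,W)$.
\end{proof}

\subsection{The heat equation with a soliton potential}
For $u=\varphi(x)+v(x,y)$, the substitution $\psi=e^y\sech x\;m$ turns $L\psi=0$
into
\begin{equation}\label{eq:m}
m_y=m_{xx}-2\tanh x\;m_x+vm\,.
\end{equation}
The solution operator $P_y$ for $v=0$ has the kernel
\begin{equation}\label{eq:P}
\begin{split}
P_y(x,x')={}&\sigma(x')H_y(x-x'-2y)+(1-\sigma(x'))H_y(x-x'+2y)\\
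&+\sigma'(x')\int_{x-x'-2y}^{x-x'+2y}H_y(r)\,dr\,.
\end{split}
\end{equation}
This is a form of the known Green function of a Burgers shock (see e.g.\
\cite{ZH}). To derive it, note that for $v=0$ the function $e^y\sech x\;m_x$
solves the heat equation. Hence, for $f\in C_c^\infty$,
$$\pd_xP_yf=\int_\R\bigl\{\sigma(x')H_y(x-x'-2y)
+(1-\sigma(x'))H_y(x-x'+2y)\bigr\}f'(x')\,dx'\,.$$
Integrating in $x$, and then by parts in $x'$, gives \eqref{eq:P}. The kernel is
positive and $P_y1=1$.

For $v\in L^1(\R_y;C_0(\R_x))$ with norm $\nu$, let $m$ be the bounded solution of
\begin{equation}\label{eq:Volterra}
m(\cdot,y)=1+\int_{-\infty}^yP_{y-y'}(vm)(\cdot,y')\,dy'\,.
\end{equation}
It exists and is unique, since the $k$-th term of the Neumann series is at most
$\nu^k/k!$. Let $m^*$ be obtained by reflecting $v$ in $y$, solving
\eqref{eq:Volterra}, and reflecting back. Put $T=1+\int_{\R^2}\sigma'vm\,dxdy$.

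\begin{lemma}\label{lem:m}
The map $v\mapsto m\in L^\infty(\R^2)$ is Lipschitz on bounded sets, and
\begin{equation}\label{eq:T}
e^{-\nu}\le m,\,m^*\le e^{\nu}\,,\qquad
\int_\R\sigma'mm^*\,dx=T\quad\text{for all $y$.}
\end{equation}
In particular $T$ is unchanged when $v$ is reflected. For each $\delta>0$, as
$x\to+\infty$,
\begin{equation}\label{eq:m-lim}
m\to T\ \text{ uniformly in $2y\ge(1+\delta)x$,}\qquad
m\to1\ \text{ uniformly in $2y\le(1-\delta)x$.}
\end{equation}
\end{lemma}
\begin{proof}
The Lipschitz bound follows from \eqref{eq:Volterra} and Gronwall's inequality.
So we may assume $v\in C_c^\infty$ in the rest of the proof. The bounds in
\eqref{eq:T} follow from the maximum principle. Equation \eqref{eq:m} reads
$\sigma'm_y=(\sigma'm_x)_x+\sigma'vm$. Therefore $\int\sigma'mm^*\,dx$ is
independent of $y$, and $\frac{d}{dy}\int\sigma'm\,dx=\int\sigma'vm\,dx$. For
large $y$ we have $m^*=1$ and $\int\sigma'm\,dx=T$, which proves \eqref{eq:T}.

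Let $(x',y')\in\operatorname{supp}v$ and $Y=y-y'>0$. In the first region of
\eqref{eq:m-lim}, $Y\to\infty$ and $\pm(x-x'\pm2Y)\gtrsim Y$, so
$P_Y(x,x')\to\sigma'(x')$. In the second region, $Y\lesssim x$ and
$x-x'\pm2Y\gtrsim x$, so $P_Y(x,x')\to0$. Both limits are uniform, and
\eqref{eq:Volterra} gives \eqref{eq:m-lim}.
\end{proof}

From now on $m_0$, $m_0^*$ and $T$ are the objects associated with $v_0$. Our
candidate for the phase shift is
\begin{gather}\label{eq:Gamma}
\Gamma(t,y)=\frac12\log\frac{\beta(t,y)\beta^*(t,y)}{T}\,,\\ \notag
\beta(t,y)=\bigl(H_{6t}*m_0(\cdot,y+6t)\bigr)(4t)\,,\qquad
\beta^*(t,y)=\bigl(H_{6t}*m_0^*(\cdot,y-6t)\bigr)(4t)\,.
\end{gather}

\begin{lemma}\label{lem:Gamma}
We have $|\Gamma|\le2\eps_*$. For each $\delta>0$, as $t\to\infty$, the function
$\Gamma$ tends to $\frac12\log T$ uniformly in $|y|\le(4-\delta)t$, and to $0$
uniformly in $|y|\ge(4+\delta)t$.
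\end{lemma}
\begin{proof}
The bound follows from \eqref{eq:T}. Let $\delta\le1$. The mass of
$H_{6t}(4t-x)$ outside $|x-4t|\le\delta t$ tends to $0$. Inside this interval,
$2(y+6t)-x\ge\delta t$ if $y\ge-(4-\delta)t$, and $2(y+6t)-x\le-\delta t$ if
$y\le-(4+\delta)t$. By \eqref{eq:m-lim}, $\beta\to T$ in the first case and
$\beta\to1$ in the second. By reflection, $\beta^*\to T$ for $y\le(4-\delta)t$
and $\beta^*\to1$ for $y\ge(4+\delta)t$.
\end{proof}

\section{Decomposition of solutions around the line soliton}\label{sec:decomp}
In Sections~\ref{sec:decomp}--\ref{sec:planes}, $u$ is regular and $\eps_*$ is
small. This section removes the soliton from $u$.

\begin{lemma}\label{lem:decomp}
There are a solution $(U,W)$ of \eqref{eq:system} and positive functions $B$,
$B^*$ such that
\begin{equation}\label{eq:decomp}
u=U+2\pd_x^2\log\Bigl(1+\frac2T\int_x^\infty
e^{-2(x'-4t)}(BB^*)(t,x',y)\,dx'\Bigr)
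\end{equation}
and the following hold.
\begin{enumerate}
\item[(i)] $e^{y-z}B$ is a wave function and $e^{-y-z}B^*$ is a dual wave
function of $(U,W)$.
\item[(ii)] Locally uniformly in $t$, the functions $U$, $B$, $B^*$,
$(\log B)_x$, $(\log B^*)_x$ are bounded in $L^\infty(\R^2)$, and $U$, $U_x$, $W$
are bounded in $L^2(\R^2)$.
\item[(iii)] At $t=0$ we have $\|\la x_+\ra^2U\|_{L^2}\lesssim\eps_*$ and
$|B-m_0|+|B^*-m_0^*|\lesssim\eps_*\min\{1,e^{-2x}\}$.
\item[(iv)] For all $t$ and $y$, both $\|(\log B)_x\|_{L^2_x}$ and
$\|(\log B^*)_x\|_{L^2_x}$ are at most $\|U(t)\|_{L^2(\R^2)}$.
\end{enumerate}
\end{lemma}

For each $t$, let $m$ and $m^*$ be the functions of Lemma~\ref{lem:m} for $v(t)$,
in the variables $(z,y)$. They exist by \eqref{eq:tail}. In this section,
implicit constants may depend on an upper bound for
$\nu(t)=\|v(t)\|_{L^1_yL^\infty_x}$. This quantity is locally bounded in $t$, and
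$\nu(0)\le\eps_*$; we need no control of its growth. By interior parabolic
estimates, all $(x,y)$-derivatives of $m$ and $m^*$ are bounded, locally
uniformly in $t$. The proof of the lemma rests on two claims.

\begin{claim}\label{cl:wave}
$\psi=e^y\sech z\;m$ is a wave function and $\psi^*=e^{-y}\sech z\;m^*$ is a dual
wave function of $(u,w)$.
\end{claim}
\begin{proof}
By reflection it suffices to show that $A\psi=0$. The function
$\psi_0=e^y\sech z$ is a wave function of $(\varphi(z),0)$. Let $m_j$ solve
\eqref{eq:m} in the variables $(z,y)$ for $y\ge-j$, with $m_j=1$ at $y=-j$. It is
$C^1$ in the parameter $t$. On strips $-j\le y\le y_1$, the $(x,y)$-derivatives
of $m_j$ and $\pd_tm_j$ are bounded. By \eqref{eq:Lax}, the function
$R_j=A(\psi_0m_j)/\psi_0$ is therefore a solution of \eqref{eq:m}, bounded on
such strips. At $y=-j$ it equals $-6v\tanh z+3(v_x+w)$. The maximum principle
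gives
$$|R_j|\le6e^{\nu(t)}\sup_x\,(|v|+|v_x|+|w|)(t,x,-j)\,,$$
which tends to $0$ locally uniformly in $t$, since $v,w\in C([0,\infty);H^3)$.
Also $m_j\to m$ uniformly, locally in $t$, by \eqref{eq:tail} and the Lipschitz
bound of Lemma~\ref{lem:m} applied to $\mathbf{1}_{y>-j}v$. Thus $A\psi=0$ in the
sense of distributions. The function $m$ is continuous in $t$, hence so are its
$(x,y)$-derivatives, and the equation shows that they are $C^1$ in $t$.
\end{proof}

\begin{claim}\label{cl:energy}
For each $t$, with norms over $\R^2$ unless indicated,
\begin{equation}\label{eq:m-energy}
\|m_{xx}\|_{L^2}+\|\sech z\;m_x\|_{L^2}+\|m_x\|_{L^4}^2
+\sup_y\|m_x\|_{L^2_x}\lesssim\|v\|_{L^2}\,,
\end{equation}
and $y\mapsto\|m_x\|_{L^2_x}$ belongs to $L^5(\R)$. The same holds for $m^*$.
\end{claim}
\begin{proof}
The function $p=\pd_xm_j$ solves $p_y=p_{xx}-2(p\tanh z)_x+(vm_j)_x$ and vanishes
at $y=-j$. Hence
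$$\frac12\frac{d}{dy}\|p\|_{L^2_x}^2+\|p_x\|_{L^2_x}^2+\|p\sech z\|_{L^2_x}^2
=-\int_\R vm_jp_x\,dx\,.$$
Integrate in $y$ and let $j\to\infty$. This gives \eqref{eq:m-energy} except for
the $L^4$ term, which follows from $\int m_x^4\,dx=-3\int mm_x^2m_{xx}\,dx$.

Differentiating \eqref{eq:P}, we see that the norm of $\pd_xP_y$ on $L^2(\R)$ is
$O(y^{-1/2}+y^{-1/4})$. On $(0,\infty)$ this bound lies in $L^1+L^5$, while
$\|v\|_{L^2_x}\in L^1(\R_y)\cap L^\infty(\R_y)$. The last assertion follows from
\eqref{eq:Volterra} and Young's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
The fluxes \eqref{eq:flux} decay exponentially as $|x|\to\infty$. So
$\int\psi\psi^*dx$ is constant in $(t,y)$, and it equals $2T$ by \eqref{eq:T}.
Writing $\sigma$ for $\sigma(z)$, put
$$n=\frac{mm^*}{T}\,,\qquad
F=\frac1{2T}\int_{-\infty}^x\psi\psi^*\,dx'=\int_{-\infty}^x\sigma'n\,dx'\,,
\qquad G=\frac F\sigma\,,\qquad B=\frac mG\,,\qquad B^*=\frac{m^*}{G}\,.$$
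Since $G$ is an average of $n$, it is bounded above and away from zero.
Lemma~\ref{lem:Darboux} applies to $F$ and gives
\begin{equation}\label{eq:UW}
U=v+2(\log G)_{xx}\,,\qquad W=w+2(\log G)_{xy}\,.
\end{equation}
As $\psi/F=2e^{y-z}B$ and $\psi^*/F=2e^{-y-z}B^*$, we have (i). Moreover,
$(1/F)_x=-\frac2Te^{-2z}BB^*$ and $F\to1$ as $x\to\infty$. Hence the argument of
the logarithm in \eqref{eq:decomp} is $1/F$, and \eqref{eq:decomp} holds.

Next we estimate $G$. With $g=(1-\sigma)n_x$, differentiation gives
$$G_x=2(1-\sigma)(n-G)\,,\qquad G_{xx}+2G_x=2g\,,\qquad
G_y=\frac2T(1-\sigma)(m_xm^*-mm_x^*)\,.$$
These formulas give the $L^\infty$ bounds in (ii). They also show that
$|G_x|\lesssim1$ and $G_x=\kappa*g$, where $\kappa=2e^{-2x}\mathbf{1}_{x>0}$.
By \eqref{eq:m-energy},
$$\|g\|_{L^4}^2+\|g_x\|_{L^2}+\|e^zg\|_{L^2}+\|G_y\|_{L^4}^2+\|G_{xy}\|_{L^2}
\lesssim\|v\|_{L^2}\,.$$
Both $\kappa$ and $e^x\kappa$ are integrable, and $G_{xx}=\kappa*g_x=2(g-G_x)$.
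Therefore
$$\|G_x\|_{L^4}^2+\|G_{xx}\|_{L^2}+\|G_{xxx}\|_{L^2}
+\|e^zG_x\|_{L^2}+\|e^zG_{xx}\|_{L^2}\lesssim\|v\|_{L^2}\,.$$
Inserting these bounds in \eqref{eq:UW}, we obtain
$$\|(1+e^z)(U-v)\|_{L^2}+\|U_x-v_x\|_{L^2}+\|W-w\|_{L^2}\lesssim\|v\|_{L^2}\,.$$
This proves (ii) and the first part of (iii). At $t=0$ we have
$|n-1|\lesssim\eps_*$ and
$$\sigma(G-1)=\int_{-\infty}^x\sigma'(n-1)\,dx'=-\int_x^\infty\sigma'(n-1)\,dx'\,.$$
So $|G-1|\lesssim\eps_*\min\{1,e^{-2x}\}$, which completes (iii).

For (iv), let $q=(\log B)_x=m_x/m-G_x/G$. The estimates above show that $q_x$ and
$q^2$ lie in $L^2(\R^2)$, and that
$\|q\|_{L^2_x}\lesssim\|m_x\|_{L^2_x}+\|m^*_x\|_{L^2_x}$ lies in
$L^5(\R_y)\cap L^\infty(\R_y)$. By (i),
\begin{equation}\label{eq:By}
B_y=B_{xx}-2B_x+UB\,,
\end{equation}
so $q$ solves the forced Burgers equation $q_y=(q_x+q^2-2q+U)_x$. The usual
energy identity gives
$$\frac{d}{dy}\|q\|_{L^2_x}^2=-2\int_\R(q_x^2+Uq_x)\,dx\le\|U\|_{L^2_x}^2\,.$$
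Integrate from points $y_j\to-\infty$ at which $\|q\|_{L^2_x}\to0$. This proves
(iv) for $B$, and $B^*$ is treated by reflection.
\end{proof}

\section{Estimates for the small solution}
Here we show that $U$ is negligible far to the right. Let
$$\omega(x)=\frac{1}{1+e^{-\alpha x}}\,,\qquad\alpha=\frac1{16}\,,\qquad
\cE=U^2+U_x^2+W^2\,.$$
From $\omega'=\alpha\omega(1-\omega)$ we get
\begin{equation}\label{eq:omega}
|\omega^{(k+1)}|\le\alpha^k\omega'\,,\qquad
|(\omega^2)^{(k+1)}|\le(2\alpha)^k(\omega^2)'\qquad(k=1,2)\,.
\end{equation}

\begin{lemma}\label{lem:virial}
For all $t\ge0$ and $X\ge0$ we have $\|U(t)\|_{L^2}\lesssim\eps_*$ and
\begin{gather}
\label{eq:virial1}
\int_{\R^2}\omega(x-t-X)U^2\,dxdy\lesssim\eps_*^2\la X\ra^{-4}\,,\\
\label{eq:virial2}
\int_0^\infty\!\!\int_{\R^2}\omega(x-t-X)\,\cE\,dxdydt
\lesssim\eps_*^2\la X\ra^{-3}\,.
\end{gather}
\end{lemma}
\begin{proof}
We follow \cite{dBM,MT}. By \eqref{eq:system},
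$$\pd_t(U^2)+\pd_x^3(U^2)+\pd_x(4U^3-3U_x^2-3W^2)+6\pd_y(UW)=0\,.$$
All the expressions in parentheses are integrable by
Lemma~\ref{lem:decomp}\,(ii). Hence $\|U(t)\|_{L^2}$ is constant, and with
$\omega$ evaluated at $x-t-X$,
$$\frac{d}{dt}\int_{\R^2}\omega U^2
=\int_{\R^2}(\omega'''-\omega')U^2+\int_{\R^2}\omega'(4U^3-3U_x^2-3W^2)\,.$$
We have $\sup_x\omega'U^2\lesssim\int\omega'\cE\,dx$. Since
$\pd_y\int\omega'U^2dx=-2\int(\omega'U)_xW\,dx$, we also have
$\sup_y\int\omega'U^2dx\lesssim\int_{\R^2}\omega'\cE$. Together these give
$\int_{\R^2}(\omega'U^2)^2\lesssim(\int_{\R^2}\omega'\cE)^2$, and so
$\int_{\R^2}\omega'|U|^3\lesssim\eps_*\int_{\R^2}\omega'\cE$ by the Schwarz
inequality. For small $\eps_*$ we conclude that
$$\int_{\R^2}\omega U(t)^2+\frac12\int_0^t\!\!\int_{\R^2}\omega'\cE
\le\int_{\R^2}\omega(x-X)U(0)^2\lesssim\eps_*^2\la X\ra^{-4}\,.$$
The last step uses Lemma~\ref{lem:decomp}\,(iii) and
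$\omega(x-X)\lesssim\la X\ra^{-4}\la x_+\ra^4$. This proves \eqref{eq:virial1}.
Integrating the same inequality over shifts in $[X,\infty)$ turns $\omega'$ into
$\omega$ and gives \eqref{eq:virial2}.
\end{proof}

\section{The Lax pair on the planes $y\pm6t=\mathrm{const}$}\label{sec:planes}
We now compare $B$ and $B^*$ near the soliton with the functions $\beta$ and
$\beta^*$ of \eqref{eq:Gamma}.

\begin{lemma}\label{lem:planes}
For each $t\ge0$ there is a function $N(y)\ge0$ with
$\|N\|_{L^2(\R)}\lesssim\eps_*\la t\ra^{-1}$ such that, for almost every $y$ with
$N(y)\le1$,
\begin{equation}\label{eq:planes}
\bigl\|e^{-z}\{B(t,4t+z,y)-\beta(t,y)\}\bigr\|_{L^2(z>-1)}
\lesssim\eps_*\la t\ra^{-1/4}+N(y)\,.
\end{equation}
The same holds for $B^*$ and $\beta^*$, with another function $N^*$.
\end{lemma}
\begin{proof}
By reflection it suffices to treat $B$. The second equation in
Lemma~\ref{lem:decomp}\,(i) reads
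$$B_t+4B_{xxx}-12B_{xx}+12B_x+6U(B_x-B)+3(U_x+W)B=0\,.$$
Combining it with \eqref{eq:By}, we get
$$B_t-6B_y+4B_{xxx}-6B_{xx}=-VB\,,\qquad V=6Uq+3U_x+3W\,,\quad q=(\log B)_x\,.$$
Fix $t$ and $y$. For $0\le\tau\le t$, put $\tB(\tau,x)=B(\tau,x,y+6t-6\tau)$, and
evaluate $U$, $q$, $V$, $\cE$ at the same point. Then
\begin{equation}\label{eq:1D}
\tB_\tau+4\tB_{xxx}-6\tB_{xx}=-V\tB\,.
\end{equation}
Lemma~\ref{lem:decomp}\,(iv) and Lemma~\ref{lem:virial} give
$\|q(\tau)\|_{L^2_x}\lesssim\eps_*$. Let $\omega_\tau(x)=\omega(x-\tau-3t)$ and
$$e(\tau)=\Bigl(\int_\R\omega_\tau\cE\,dx\Bigr)^{1/2}\,,\qquad
N(y)=\int_0^te(\tau)\,d\tau\,.$$
By the Schwarz inequality, Fubini's theorem and \eqref{eq:virial2} with $X=3t$,
we have $\|N\|_{L^2}^2\lesssim t\,\eps_*^2\la t\ra^{-3}$, as required. Write
$\tB=f+r$, where $f$ solves the homogeneous version of \eqref{eq:1D} with initial
value $f_0=\tB(0)$.

\smallskip
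\emph{The free part.} We know that $|f_0|\lesssim1$ and
$\|f_0'\|_{L^2}\lesssim\eps_*$. The difference $f(\tau)-H_{6\tau}*f_0$ is
obtained from $f_0'$ by the Fourier multiplier
$(i\xi)^{-1}(e^{4i\tau\xi^3}-1)e^{-6\tau\xi^2}$. Its modulus is at most
$\min\{4\tau\xi^2,2/|\xi|\}e^{-6\tau\xi^2}$, so its $L^2$ norm is
$O(\la\tau\ra^{-1/4})$. Thus
$$\|f(\tau)-H_{6\tau}*f_0\|_{L^\infty}\lesssim\eps_*\la\tau\ra^{-1/4}\,,
\qquad\text{and in particular }|f|\lesssim1\,.$$
The function $H_{6t}*f_0'$ is $O(\eps_*)$ in $L^2$ and $O(\eps_*t^{-1/4})$ in
$L^\infty$. Also, $|f_0-m_0(\cdot,y+6t)|\lesssim\eps_*e^{-x/3}$ by
Lemma~\ref{lem:decomp}\,(iii), and $H_{6t}*e^{-x/3}$ equals $e^{-2t/3}$ at
$x=4t$. Altogether,
\begin{equation}\label{eq:free}
|f(t,4t+z)-\beta(t,y)|\lesssim\eps_*\la t\ra^{-1/4}\la z\ra\,.
\end{equation}

\smallskip
\emph{The remainder.} For almost every $y$ we have
$V\tB\in L^2((0,t)\times\R)$, by Lemma~\ref{lem:decomp}\,(ii) and Fubini's
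theorem. The function $r$ is bounded and $r(0)=0$. By uniqueness of tempered
solutions, $r$ is given by Duhamel's formula, so it lies in
$C([0,t];L^2)\cap L^2(0,t;H^1)$. With $\Omega=\omega_\tau^2$, the energy identity
is
$$\frac{d}{d\tau}\int_\R\Omega r^2
=\int_\R(4\Omega'''+6\Omega''-\Omega')r^2-12\int_\R(\Omega+\Omega')r_x^2
-2\int_\R\Omega rV\tB\,.$$
The first term on the right is nonpositive by \eqref{eq:omega}, since
$16\alpha^2+12\alpha<1$. Hence $Z(\tau):=\|\omega_\tau r(\tau)\|_{L^2}$ satisfies
\begin{equation}\label{eq:Z}
Z(\tau)\le\int_0^\tau\|\omega_s^{1/2}V\|_{L^2_x}
\|\omega_s^{1/2}\tB\|_{L^\infty_x}\,ds\,.
\end{equation}
The first factor is $O(e(s))$, because
$\|\omega_s^{1/2}U\|_{L^\infty_x}\lesssim e(s)$ and $\|q\|_{L^2_x}\le1$. For the
second factor, $\|q\|_{L^2_x}\le1$ gives the Harnack inequality
$$\tB(s,x)\le e^{|x-x'|^{1/2}}\tB(s,x')\lesssim e^{\alpha|x-x'|/2}\tB(s,x')\,.$$
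Let $a=s+3t$. For $x\ge a$ we have $\omega_s\ge1/2$, so
$$\tB(s,x)\lesssim\int_x^{x+1}(|f|+|r|)\,dx'\lesssim1+Z(s)\,.$$
For $x<a$ we have $\omega_s^{1/2}(x)\le e^{-\alpha(a-x)/2}$, so
$\omega_s^{1/2}(x)\tB(s,x)\lesssim\tB(s,a)\lesssim1+Z(s)$. Thus \eqref{eq:Z}
becomes $Z(\tau)\le C\int_0^\tau e(s)(1+Z(s))\,ds$, and Gronwall's inequality
yields
$$\|\omega(z)\,r(t)\|_{L^2}=Z(t)\le\exp(CN(y))-1\lesssim N(y)
\qquad\text{if $N(y)\le1$.}$$
Since $\tB(t,x)=B(t,x,y)$, this and \eqref{eq:free} prove \eqref{eq:planes}.
\end{proof}

\section{Large time behavior of the phase shift}
We now drop the assumption that $u$ is regular. Let $I=(-1,1)$, let $H^{-2}(I)$
be the dual of $H^2_0(I)$, and put
$$d(t,y)=\min\bigl\{1,\ \|u(t,4t+\cdot,y)-\varphi(\cdot-\Gamma(t,y))
\|_{H^{-2}(I)}\bigr\}\,.$$
The preceding sections locate the soliton in the following sense.

\begin{proposition}\label{prop:key}
Suppose that $\eps<\infty$ and that $\eps_*$ is small enough. Then for all
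$t\ge0$ and $y_0\in\R$,
$$\int_{y_0}^{y_0+1}d(t,y)\,dy\lesssim\eps_*\la t\ra^{-1/4}\,.$$
\end{proposition}
\begin{proof}
For fixed $t$, both sides are continuous in $v_0$ with respect to
$\|\cdot\|_*$, by Lemma~\ref{lem:m} and the continuity of the flow in $L^2$. By
Section~\ref{subsec:regular}, we may therefore assume that $u$ is regular.

Suppose that $N(y),N^*(y)\le1$. Lemma~\ref{lem:planes} and the Schwarz inequality
give, uniformly for $z\in I$,
$$\frac2T\int_z^\infty e^{-2z'}(BB^*)(t,4t+z',y)\,dz'
=e^{-2(z-\Gamma)}+O\bigl(\eps_*\la t\ra^{-1/4}+N(y)+N^*(y)\bigr)\,.$$
The function $\log(1+\cdot)$ is Lipschitz on $[0,\infty)$, and
$2\pd_z^2\log(1+e^{-2(z-\Gamma)})=\varphi(z-\Gamma)$. So \eqref{eq:decomp} implies
$$d(t,y)\lesssim\eps_*\la t\ra^{-1/4}+N(y)+N^*(y)
+\|U(t,4t+\cdot,y)\|_{L^2(I)}\,.$$
This inequality is trivial if $N(y)>1$ or $N^*(y)>1$, so it holds for almost
every $y$. The last three terms are $O(\eps_*\la t\ra^{-1})$ in $L^2(\R_y)$, by
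Lemma~\ref{lem:planes} and by \eqref{eq:virial1} with $X=3t$. Integration over
$[y_0,y_0+1]$ finishes the proof.
\end{proof}

It remains to compare $\Gamma$ with the parameter of
Theorem~\ref{thm:stability}.

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
For $a\in\R$ and $|b|\le1$ we have
\begin{equation}\label{eq:sep}
\min\{1,|a-b|\}\lesssim\|\varphi(\cdot-a)-\varphi(\cdot-b)\|_{H^{-2}(I)}\,.
\end{equation}
This follows by compactness. Indeed, the curve
$a\mapsto\varphi(\cdot-a)\in H^{-2}(I)$ is $C^1$ with nonzero derivative, it is
injective by analyticity, it never vanishes, and it tends to $0$ as
$|a|\to\infty$.

Let $\gamma(t,y)=x(t,y)-4t$ and
\begin{align*}
\rho(t)={}&\eps\la t\ra^{-1/4}
+\|u-\varphi_{c(t,y)}(x-x(t,y))\|_{L^2((|x-4t|<1)\times\R)}\\
&+\|c(t,\cdot)-2\|_{L^\infty}+\|\pd_yx(t,\cdot)\|_{L^\infty}\,.
\end{align*}
By \eqref{OS}, $\rho(t)\lesssim\eps$. Apply \eqref{eq:sep} with $a=\gamma$ and
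$b=\Gamma$. The triangle inequality, the bound
$\|\varphi_c-\varphi\|_{L^2}\lesssim|c-2|$ and Proposition~\ref{prop:key} give
$$\int_{y_0}^{y_0+1}\min\{1,|\gamma(t,y)-\Gamma(t,y)|\}\,dy\lesssim\rho(t)\,.$$
As $\eps$ is small, some $y_1\in[y_0,y_0+1]$ satisfies
$|\gamma(t,y_1)-\Gamma(t,y_1)|\lesssim\rho(t)$. Since $|\gamma_y|\le\rho(t)$, we
have shown that for every $t$ and $y_0$,
\begin{equation}\label{eq:final}
|\gamma(t,y_0)-\Gamma(t,y_1)|\lesssim\rho(t)
\qquad\text{for some $y_1\in[y_0,y_0+1]$.}
\end{equation}
Together with $|\Gamma|\le2\eps_*$, this proves \eqref{eq:bound}.

In particular $|\gamma|\le1$, so the strip $|x-4t|<1$ lies in the region
$x-x(t,y)>-2$. By \eqref{AS}, the second term of $\rho(t)$ tends to $0$. So do
the last two terms, by \eqref{OS}, \eqref{flat} and the inequality
$\|f\|_{L^\infty}^2\le\|f\|_{L^2}\|f'\|_{L^2}$. Hence $\rho(t)\to0$. Now
\eqref{eq:final} and Lemma~\ref{lem:Gamma}, with $\delta/2$ in place of $\delta$,
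give \eqref{eq:limit} with $h=\frac12\log T$.
\end{proof}

\end{document}
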